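\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caH}{\mathcal H}
\newcommand{\caR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\iu}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RepD}{\mathrm{Rep}_f\,\caD^{\phi}(\Z_2)}

\begin{document}

\title{The double semion state through on-site strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bols, Kj\ae r and Moon proved that the double semion state on the plane is pure, and that its four abelian anyons fuse and braid like the representations of the twisted quantum double $\caD^{\phi}(\Z_2)$. We give a short, self-contained proof. We write the semion string as a tensor product of single-qubit unitaries that do not depend on the orientation of the string. Transportability and the fusion rules then come from one lemma, the braiding is a commutator on three qubits, and the F-symbols follow from the braiding.
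\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The anyons of a planar spin system can be studied through the superselection sectors of its ground state. The method goes back to Doplicher, Haag and Roberts \cite{DHR}, and its lattice version \cite{Naaijkens, CNN, Ogata} attaches a braided tensor category to the state. The double semion model of Levin and Wen \cite{LW} is the basic example in which the associator of this category cannot be made trivial.

Bols, Kj\ae r and Moon \cite{BKM} carried out the analysis for this model. They constructed the state in infinite volume, proved that it is pure, and exhibited four sectors whose category is $\RepD$. A different microscopic derivation of the anyon data is due to Kawagoe and Levin \cite{KL}. For general Levin-Wen models, with degrees of freedom on the vertices of a square lattice, purity is proved in \cite{JNPW}, and Bols and Kj\ae r \cite{BK1, BK2} have since determined the sector theory using skein modules and tube algebras. They also show that their list of sectors is complete, a question treated neither in \cite{BKM} nor here.

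We reprove the result of \cite{BKM} by changing the string operators. The Levin-Wen semion string contains two-qubit gates. On closed loop configurations these can be traded for single-qubit gates, and the resulting string has two useful properties. First, it can be restricted to any set of edges, and commutators can be computed one edge at a time. Second, it does not change when its orientation is reversed. The two sides of a wedge therefore carry the same kind of string, and invariance of the state under the boundary of the wedge gives both transportability and $S\times S=1$. We never need a formula for the fusion operator. We also need no reduced density matrices, no purity criterion, and no finite-volume Hamiltonian.

Several ingredients are borrowed. Ni, Buerschaper and Van den Nest \cite{NBV} described the double semion model by non-commuting stabilizers that are products of single-qubit gates, and our strings are built from the same gates. The purity proof adapts the uniqueness argument for the toric code \cite{AFH}. Counting loops by an Euler characteristic is as in \cite{FH}. The extension of automorphisms to cone algebras and the construction of intertwiners as limits of loops come from \cite{Naaijkens}. The auxiliary cone used for transport and the geometry of the braiding computation come from \cite{BKM}. That the braiding of abelian anyons determines their associator is classical \cite{JS}. Our contribution is the use of the orientation-free product strings and the shorter proof that results. No result of the papers just listed is assumed.

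Section \ref{sec:category} recalls, with proofs, how abelian anyons give a braided fusion category. Section \ref{sec:ds} states the two theorems and computes the category of the double semion state. Appendix \ref{app:purity} proves purity. Appendix \ref{app:strings} shows that closed strings fix the state, and that our strings give the same category as those of \cite{BKM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The category of a family of abelian anyons}\label{sec:category}

The material in this section is standard \cite{Naaijkens, BKM}.

\subsection{Setup}

\subsubsection{Observables and cones}
We place a qubit at the midpoint of each edge of the hexagonal lattice with side length one. Let $\caA$ be the quasi-local algebra and $\caA_Y$ the subalgebra generated by the qubits in $Y\subset\R^2$. Let $\omega$ be a pure state with GNS triple $(\pi_1,\caH,\Omega)$. We identify $\caA$ with $\pi_1(\caA)$ and write $\caR(Y)=\caA_Y''$.

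A \emph{cone} is a set $\Lambda=\{x : (x-o)\cdot\hat v>\|x-o\|\cos(\theta/2)\}$, with apex $o$, unit axis $\hat v$ and opening angle $\theta\in(0,2\pi)$. Its \emph{directions} are the unit vectors at an angle less than $\theta/2$ from $\hat v$. An automorphism of $\caA$ is \emph{supported} in $\Lambda$ if it fixes $\caA_{\Lambda^c}$ pointwise. It then preserves the relative commutant $\caA_\Lambda$, so automorphisms supported in disjoint cones commute.

\subsubsection{Sectors}
For automorphisms $\rho,\sigma$ let $(\rho,\sigma)$ be the space of bounded operators $V$ on $\caH$ with $V\rho(O)=\sigma(O)V$ for all $O\in\caA$. By Schur's lemma it is zero or spanned by a unitary. In the second case we write $\rho\simeq\sigma$, and we write $\rho\sim_\Lambda\sigma$ if this unitary lies in $\caR(\Lambda)$. Both are equivalence relations, and both are preserved by composing on the right with any automorphism.

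Let $I$ be a finite abelian group. Suppose that for each $a\in I$ and each cone $\Lambda$ we have an automorphism $w_{a,\Lambda}$ supported in $\Lambda$, with $w_{1,\Lambda}=\id$, such that the following hold.

\begin{assumption}\label{ass:transport}
If $\Lambda'\subset\Lambda$ then $w_{a,\Lambda'}\sim_\Lambda w_{a,\Lambda}$.
\end{assumption}

\begin{assumption}\label{ass:fusion}
$w_{a,\Lambda}w_{b,\Lambda}\sim_\Lambda w_{ab,\Lambda}$.
\end{assumption}

\begin{assumption}\label{ass:distinct}
If $a\neq1$ then $w_{a,\Lambda}\not\simeq\id$.
\end{assumption}

Any two cones have subcones that lie in a common cone. By Assumption \ref{ass:transport}, the class of the irreducible representation $\pi_a=\pi_1\circ w_{a,\Lambda}$ is therefore independent of $\Lambda$. In particular $\pi_a$ is equivalent to $\pi_1$ outside every cone, which is the superselection criterion. By the other two assumptions the $\pi_a$ are pairwise inequivalent and fuse according to $I$. As the intertwiners above lie in $\caR(\Lambda)$, all four assumptions of \cite[Section 2.1]{BKM} hold.

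\subsection{Braided tensor category}

\subsubsection{Tensor product}
Let $\Delta_\Lambda$ be the set of automorphisms $\rho$ with $\rho\sim_\Lambda w_{a,\Lambda}$ for some $a$. This $a$ is unique, and we call it the \emph{type} of $\rho$. Elements of $\Delta_\Lambda$ are supported in $\Lambda$, all intertwiners between them lie in $\caR(\Lambda)$, and $\Delta_\Lambda$ increases with $\Lambda$.

\begin{lemma}\label{lem:extension}
Let $\rho\in\Delta_\Lambda$. For any cone $\Lambda'$, the restriction of $\rho$ to $\caA_{\Lambda'}$ is unitarily implemented, so it has a unique normal extension $\overline\rho$ to $\caR(\Lambda')$. This extension is the identity if $\Lambda'\cap\Lambda=\emptyset$, and is an automorphism of $\caR(\Lambda')$ if $\Lambda'\supset\Lambda$. Moreover, $\Delta_\Lambda$ is a group on which the type is multiplicative.
\end{lemma}

\begin{proof}
Take a cone $\Lambda''$ disjoint from $\Lambda'$ and write $\rho=\Ad(V)\,w_{a,\Lambda''}$. Then $\rho=\Ad(V)$ on $\caA_{\Lambda'}$. The two properties of $\overline\rho$ are inherited from $\rho$. For $U\in(\rho,\rho')$ and $V\in(\sigma,\sigma')$, with all four automorphisms in $\Delta_\Lambda$, we now have
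\begin{equation}\label{eq:tensor}
U\otimes V:=U\overline\rho(V)=\overline{\rho'}(V)U\in(\rho\sigma,\rho'\sigma')\cap\caR(\Lambda).
\end{equation}
With Assumption \ref{ass:fusion} this shows that $\Delta_\Lambda$ is closed under composition and that types multiply. Finally, $w_{a^{-1},\Lambda}\,\rho\sim_\Lambda\id$ gives $\rho^{-1}\sim_\Lambda w_{a^{-1},\Lambda}$.
\end{proof}

Fix a unit vector $\hat f$ and call a cone \emph{allowed} if $\hat v\cdot\hat f<\cos(\theta/2)$. Any two allowed cones lie in a third. Let $\Delta$ and $\caB$ be the unions of the $\Delta_\Lambda$ and of the $\caR(\Lambda)$ over allowed cones. For $\rho\in\Delta$ the extensions combine to an automorphism $\overline\rho$ of $\caB$. By normality, $\overline{\rho\sigma}=\overline\rho\,\overline\sigma$ and intertwiners also intertwine the extensions. Thus $\Delta$, with intertwiners as morphisms, is a strict monoidal $C^*$-category under composition and \eqref{eq:tensor}.

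\subsubsection{Braiding}
Let $\rho,\sigma\in\Delta_\Lambda$ with $\Lambda$ allowed. An allowed cone $\Lambda_R$ is \emph{to the right} of $\Lambda$ if it is disjoint from $\Lambda$ and its axis comes before that of $\Lambda$ as we turn counterclockwise from $\hat f$. Choose such a cone, an element $\sigma_R\in\Delta_{\Lambda_R}$ of the same type as $\sigma$, and a unitary $V_\sigma\in(\sigma,\sigma_R)$. Put
\begin{equation}\label{eq:braiding}
\ep(\rho,\sigma)=V_\sigma^*\,\overline\rho(V_\sigma).
\end{equation}
This unitary lies in $(\rho\sigma,\sigma\rho)$ because $\rho$ commutes with $\sigma_R$.

\begin{lemma}\label{lem:braiding}
The unitaries $\ep(\rho,\sigma)$ do not depend on the choices and form a braiding. That is, for $U\in(\rho,\rho')$ and $W\in(\sigma,\sigma')$,
\begin{align}
\ep(\rho',\sigma)\,U&=\overline\sigma(U)\,\ep(\rho,\sigma), &
\ep(\rho,\sigma')\,\overline\rho(W)&=W\ep(\rho,\sigma), \label{eq:natural}\\
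\ep(\rho\sigma,\tau)&=\ep(\rho,\tau)\,\overline\rho(\ep(\sigma,\tau)), &
\ep(\rho,\sigma\tau)&=\overline\sigma(\ep(\rho,\tau))\,\ep(\rho,\sigma). \label{eq:braid}
\end{align}
\end{lemma}

\begin{proof}
For fixed $\Lambda_R$, another choice of $\sigma_R$ and $V_\sigma$ multiplies $V_\sigma$ on the left by a unitary of $\caR(\Lambda_R)$. This unitary is fixed by $\overline\rho$ and cancels. Any two cones to the right of $\Lambda$ have subcones in a common cone to the right of $\Lambda$, so $\Lambda_R$ does not matter. Neither does $\Lambda$, since we may enlarge it.

The first equation in \eqref{eq:natural} follows from $\overline{\rho'}(V_\sigma)U=U\overline\rho(V_\sigma)$ and $V_\sigma^*U=V_\sigma^*\overline\sigma_R(U)=\overline\sigma(U)V_\sigma^*$. For the second, take $W$ unitary and $V_\sigma=V_{\sigma'}W$. The first equation in \eqref{eq:braid} is immediate from \eqref{eq:braiding}. For the second, take $V_{\sigma\tau}=\overline\sigma_R(V_\tau)V_\sigma$. Since $\overline\rho$ and $\overline\sigma_R$ commute, we get $\ep(\rho,\sigma\tau)=V_\sigma^*\,\overline\sigma_R(\ep(\rho,\tau))\,\overline\rho(V_\sigma)=\overline\sigma(\ep(\rho,\tau))\,\ep(\rho,\sigma)$.
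\end{proof}

\subsection{F and R-symbols}
Let $w_a=w_{a,\Lambda_0}$ for one allowed cone $\Lambda_0$. Choose unitary \emph{fusion operators} $\Omega(a,b)\in(w_aw_b,w_{ab})$, equal to the identity if $a=1$ or $b=1$. By Schur's lemma there are phases $F$ and $R$ with
\begin{equation}\label{eq:FR}
\begin{aligned}
\Omega(ab,c)\,\Omega(a,b)&=F(a,b,c)\,\Omega(a,bc)\,\overline w_a(\Omega(b,c)),\\
\Omega(b,a)\,\ep(w_a,w_b)&=R(a,b)\,\Omega(a,b).
\end{aligned}
\end{equation}
Let $\caC$ be the category of finite-dimensional $I$-graded Hilbert spaces with associator $F^{-1}$ and braiding $R$. (Below $F=\pm1$, so the inverse is immaterial.) The equations \eqref{eq:FR} say that $a\mapsto w_a$, with the $\Omega(a,b)$ as tensor structure, is a unitary braided equivalence from $\caC$ to $\Delta$ with finite direct sums adjoined. Hence $\caC$ inherits the pentagon and hexagon equations from $\Delta$. It is a unitary braided fusion category, and up to equivalence it depends only on $\Delta$.

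%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The double semion state and its anyons}\label{sec:ds}

\subsection{The state and the main theorem}
Let $X$ and $Z$ be the Pauli matrices and $Q=\mathrm{diag}(1,\iu)$, so that
\begin{equation}\label{eq:XQ}
Q^2=Z,\qquad XQX=\iu\,Q^{-1}.
\end{equation}
For a finite set $c$ of edges we write $X(c)=\prod_{e\in c}X_e$, and likewise $Z(c)$. Let $|c\rangle$ be the product vector with $Z_e=-1$ exactly for $e\in c$.

For a set $\Pi$ of hexagons, $\partial\Pi$ is the set of edges with a hexagon of $\Pi$ on exactly one side. If $\Pi$ is finite, $\partial\Pi$ is a disjoint union of loops, whose number we call $\sharp\partial\Pi$. Let $\Pi_n$ be finite sets of hexagons increasing to the whole lattice, and let $\omega_n$ be the state given by the unit vector\footnote{The sign counts loops, as in \cite{LW} and \cite[Appendix A]{BKM}. The exponent written $\sharp\Pi$ in \cite[Section 3.1]{BKM} has to be read in this way when $\Pi$ has holes.}
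\begin{equation}\label{eq:state}
\Omega_n=2^{-|\Pi_n|/2}\sum_{\Pi\subset\Pi_n}(-1)^{\sharp\partial\Pi}\,|\partial\Pi\rangle .
\end{equation}
The \emph{legs} of a hexagon $p$ are the six edges that meet it in a single vertex. For vertices $v$ and hexagons $p$ we define unitaries
\[
A_v=\prod_{e\ni v}Z_e,\qquad G_p=-X(\partial p)\prod_{\text{legs $e$ of $p$}}Q_e .
\]

\begin{theorem}\label{thm:purity}
There is exactly one state $\omega$ with $\omega(A_v)=\omega(G_p)=1$ for all $v$ and $p$. It is pure, and it is the weak-$*$ limit of the $\omega_n$.
\end{theorem}

Appendix \ref{app:purity} contains the proof. From now on $\omega$ is this state, the double semion state. Its GNS vector satisfies $A_v\Omega=G_p\Omega=\Omega$.

Let $I=\Z_2\times\Z_2$. We write its elements as $a=(a_1,a_2)$ with integers $a_1,a_2\in\{0,1\}$ and keep the notation $ab$ for the group law. The vacuum, semion, anti-semion and bound state are $1=(0,0)$, $S=(1,0)$, $\bar S=(1,1)$ and $B=(0,1)$.

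\begin{theorem}\label{thm:main}
The automorphisms $w_{a,\Lambda}$ defined in \eqref{eq:w} satisfy Assumptions \ref{ass:transport}--\ref{ass:distinct}. For suitable fusion operators,
\begin{equation}\label{eq:symbols}
F(a,b,c)=(-1)^{a_1b_1c_1},\qquad R(a,b)=\iu^{a_1b_1}(-1)^{a_1b_2},
\end{equation}
and $\caC$ is equivalent to $\RepD$ as a unitary braided fusion category. The same holds for the Levin-Wen string automorphisms used in \cite{BKM}, which give the same category $\Delta$.
\end{theorem}

The last sentence is proved in Appendix \ref{app:LW}, and the rest in this section.

\subsection{On-site string operators}

\subsubsection{Closed strings}
A \emph{region} is a set $T$ of hexagons and vertices, possibly infinite. Its complement $T^c$ consists of all other hexagons and vertices. We write $\partial T$ for the boundary of its set of hexagons, oriented so that these hexagons lie on the left.

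An edge touches two vertices and four hexagons: one hexagon on each side and one beyond each end. For $e\in\partial T$, let $t_+(e)$ be $1$ if the hexagon beyond the head of $e$ is in $T$, and $0$ otherwise. Define $t_-(e)$ in the same way at the tail. We assign to each edge the single-qubit unitaries
\begin{equation}\label{eq:u}
\begin{aligned}
u^S_e(T)&=\begin{cases} XQ^{\,t_+(e)-t_-(e)} & \text{if } e\in\partial T,\\ Q^{\,\#\{\text{endpoints of $e$ on }\partial T\}} & \text{if } e\notin\partial T,\end{cases}\\
u^B_e(T)&=Z^{\,\#\{\text{endpoints of $e$ in }T\}},
\end{aligned}
\end{equation}
and in general $u^a_e=(u^S_e)^{a_1}(u^B_e)^{a_2}$. They have the following two properties.
\begin{itemize}
\item[(L)] $u^a_e(T)$ depends only on which of the hexagons and vertices touching $e$ are in $T$. It is the identity if all of them are, or if none is.
\item[(C)] $u^a_e(T^c)=u^a_e(T)$.
\end{itemize}
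For (C), note that passing to $T^c$ exchanges head and tail and replaces each indicator $t$ by $1-t$. This leaves $t_+-t_-$ unchanged.

Let $g^a_T=\bigotimes_e\Ad(u^a_e(T))$. For finite $T$ this automorphism is implemented by the local unitary $U^a_T=\bigotimes_e u^a_e(T)$.

\begin{proposition}\label{prop:closed}
If $T$ is finite, then $U^a_T\Omega$ is a multiple of $\Omega$.
\end{proposition}

The proof, in Appendix \ref{app:closed}, is a table with four rows. Let $\widehat U^a_T$ be the multiple of $U^a_T$ that fixes $\Omega$. The next lemma lets us pass to infinite regions.

\begin{lemma}\label{lem:limit}
Let $\alpha$ be an automorphism and let $U_n\in\caA_Y$ be unitaries fixing $\Omega$. Suppose that for each local $O$ we have $U_nOU_n^*=\alpha(O)$ for large $n$. Then $U_n$ converges strongly to a unitary $U\in\caR(Y)$ with $\alpha=\Ad(U)$. If $\alpha=\id$ then $U=1$.
\end{lemma}

\begin{proof}
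For local $O$ and large $n$ we have $U_nO\Omega=\alpha(O)\Omega$. So $U_n$ converges strongly to the isometry $U:O\Omega\mapsto\alpha(O)\Omega$, which has dense range and implements $\alpha$.
\end{proof}

Let $T$ be any region and let $T_n$ be finite regions increasing to $T$. By (L), the lemma applies to $\widehat U^a_{T_n}$ and $g^a_T$. In particular,
\begin{equation}\label{eq:trivial}
g^a_T\sim_\Lambda\id\quad\text{if every edge touching $T$ lies in $\Lambda$.}
\end{equation}

\subsubsection{The automorphisms $w_{a,\Lambda}$}
For an open set $D\subset\R^2$, let $[D]$ be the region consisting of the hexagons that meet $D$ and their vertices. The \emph{axis line} of a cone $\Lambda$ is the full line through its apex, directed along its axis. Let $H_\Lambda=[D]$, where $D$ is the open half-plane to the right of this line. We restrict the string around $H_\Lambda$ to the cone:
\begin{equation}\label{eq:w}
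w_{a,\Lambda}=\bigotimes_{e\in\Lambda}\Ad\big(u^a_e(H_\Lambda)\big).
\end{equation}
Since $Z$ commutes with $X$ and $Q$ up to a sign,
\begin{equation}\label{eq:products}
w_{a,\Lambda}\,w_{b,\Lambda}=(w_{S,\Lambda})^{2a_1b_1}\,w_{ab,\Lambda}.
\end{equation}

\subsubsection{Transportability and fusion rules}

\begin{lemma}\label{lem:wedge}
Let $\Lambda_1,\Lambda_2\subset\Lambda$ be cones. Suppose that the axis of $\Lambda_2$ is obtained by turning that of $\Lambda_1$ clockwise, through directions of $\Lambda$, by an angle in $(0,\pi)$. Let $T=H_{\Lambda_1}\setminus H_{\Lambda_2}$. Then $w_{a,\Lambda_1}w_{a,\Lambda_2}$ agrees with $g^a_T$ on all but finitely many edges, and $w_{a,\Lambda_1}w_{a,\Lambda_2}\sim_\Lambda\id$.
\end{lemma}

\begin{proof}
The two axis lines cross. Let $r_1$ and $r_2$ be their forward halves from the crossing point. The points to the right of the first line and to the left of the second form the convex wedge between $r_1$ and $r_2$. Outside a large disk, $T$ therefore coincides with $H_{\Lambda_1}$ near $r_1$, coincides with $H_{\Lambda_2}^c$ near $r_2$, and is locally empty or full elsewhere. Also outside a large disk, $w_{a,\Lambda_i}$ acts as $g^a_{H_{\Lambda_i}}$ near $r_i$ and trivially elsewhere. The first claim follows from (L) and (C).

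All directions of the closed wedge are directions of $\Lambda$. So after we delete finitely many elements of $T$, every edge touching $T$ lies in $\Lambda$, and \eqref{eq:trivial} applies. Then $g^a_T$ and $w_{a,\Lambda_1}w_{a,\Lambda_2}$ differ on finitely many edges, all in $\Lambda$, hence by conjugation with a unitary of $\caA_\Lambda$.
\end{proof}

\begin{proposition}
Assumptions \ref{ass:transport} and \ref{ass:fusion} hold.
\end{proposition}

\begin{proof}
If $\Lambda'\subset\Lambda$, the axis of $\Lambda'$ is a direction of $\Lambda$, so it makes an angle less than $\pi$ with the axis of $\Lambda$. Choose $\Lambda''\subset\Lambda$ with its axis just clockwise of these two axes. Lemma \ref{lem:wedge}, used twice, gives
\[
w_{a,\Lambda'}\sim_\Lambda w_{a,\Lambda''}^{-1}\sim_\Lambda w_{a,\Lambda},
\]
which is Assumption \ref{ass:transport}. Now take $\Lambda'\subset\Lambda$ with its axis just counterclockwise of that of $\Lambda$. Then $w_{S,\Lambda}w_{S,\Lambda}\sim_\Lambda w_{S,\Lambda'}w_{S,\Lambda}\sim_\Lambda\id$. Together with \eqref{eq:products} this is Assumption \ref{ass:fusion}.
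\end{proof}

\subsubsection{The sectors are distinct}
Rotate the coordinates so that the hexagons are stacked in vertical columns, with horizontal edges between them, and so that $\hat f$ is within $\pi/6$ of $(0,-1)$. Let $\Lambda_0$ have apex $0$, axis $(0,1)$ and opening angle $\pi/3$. Put $w_a=w_{a,\Lambda_0}$ and $H=H_{\Lambda_0}$. The hexagons of $H$ fill whole columns, and $\partial H$ is a zigzag line directed downwards.

\begin{proposition}
Assumption \ref{ass:distinct} holds.
\end{proposition}

\begin{proof}
By Assumption \ref{ass:transport} it is enough to treat $\Lambda_0$. Let $K_n=[(-n,n)^2]$. By (L) and Lemma \ref{lem:limit}, $\widehat U^c_{K_n}\to1$ strongly for every $c\in I$. If $w_a\simeq\id$, then also $w_a(\widehat U^c_{K_n})\to1$. So it suffices to find $c$ with $w_a(U^c_{K_n})=-U^c_{K_n}$ for large $n$.

For $a\in\{S,\bar S\}$ take $c=B$. The automorphism $w_a$ changes the sign of $Z_e$ on the half-infinite path $\partial H\cap\Lambda_0$ and fixes every other $Z_e$. This path ends in $K_n$, so an odd number of its edges have exactly one endpoint in $K_n$.

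For $a=B$ take $c=S$. The automorphism $w_B$ conjugates by $Z$ those edges in $\Lambda_0$ that are horizontal edges of the column just left of $H$. Exactly one of them lies in $\partial K_n$.
\end{proof}

\subsection{Computation of the braiding}

\begin{proposition}\label{prop:braiding}
$\ep(w_a,w_b)=\iu^{a_1b_1}(-1)^{a_1b_2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:braid} we may assume $a,b\in\{S,B\}$. Let $\Lambda_R$ have apex $(0,-10)$, axis $(1,0)$ and opening angle $\pi/3$. This cone is to the right of $\Lambda_0$. Put
\[
T=H\setminus H_{\Lambda_R},\qquad T_n=[(0,n)\times(-n,n)]\setminus H_{\Lambda_R}.
\]
One allowed cone $\Lambda$ contains $\Lambda_0$, $\Lambda_R$ and all edges touching $T$. By Lemma \ref{lem:limit}, $g^b_T=\Ad(U)$, where $U\in\caR(\Lambda)$ is the strong limit of the $\widehat U^b_{T_n}$.

On the edges of $\Lambda_0$ we have $g^b_T=w_b$. Lemma \ref{lem:wedge} thus gives $g^b_T=w_b\,w_{b,\Lambda_R}\Ad(W)$ with a local unitary $W$ supported outside $\Lambda_0$. Hence $WU^*\in(w_b,w_{b,\Lambda_R}^{-1})$, and we may use this intertwiner in \eqref{eq:braiding}. Since $w_a(W)=W$ and $\overline w_a$ is unitarily implemented on $\caR(\Lambda)$, we obtain the strong limit
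\begin{equation}\label{eq:commutator}
\ep(w_a,w_b)=U\,\overline w_a(U^*)=\lim_{n}\ \bigotimes_{e\in\Lambda_0}\big[u^b_e(T_n),u^a_e(H)\big],
\end{equation}
where $[x,y]=xyx^{-1}y^{-1}$.

Take $n$ large. In the leftmost column of $H$, the hexagons of $T_n$ form a stack whose bottom is well below $\Lambda_0$. Let $\ell$ be the top edge of the stack and $v_n$ its left endpoint. The line $\partial H$ enters $v_n$ from above along an edge $j$ and leaves along an edge $k$. The boundary $\partial T_n$ enters $v_n$ along $\ell$ and also leaves along $k$.

Every other edge $e\in\Lambda_0$ has a trivial commutator in \eqref{eq:commutator}. If $e$ does not touch $\partial H$, then $u^a_e(H)=1$. If $e$ is horizontal and touches $\partial H$, both unitaries are diagonal. If $e\in\partial H$ is above $j$, then $u^b_e(T_n)=1$. If $e\in\partial H$ is below $k$, then $u^S_e(T_n)=u^S_e(H)$ and $u^B_e(T_n)=u^B_e(H)=1$.

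On the three edges at $v_n$, the definition \eqref{eq:u} gives, for some integer $m$,
\[
\begin{array}{c|cc|cc}
e & u^S_e(T_n) & u^B_e(T_n) & u^S_e(H) & u^B_e(H)\\ \hline
j & Q & Z & XQ & 1\\
k & X & 1 & XQ^{-1} & 1\\
\ell & XQ^{m} & 1 & Q & 1
\end{array}
\]
We read off $\ep(w_B,w_b)=1$ and $\ep(w_S,w_B)=[Z,XQ]=-1$. For $a=b=S$, the relations \eqref{eq:XQ} give
\[
[Q,XQ]\otimes[X,XQ^{-1}]\otimes[XQ^m,Q]=(-\iu Z_j)(\iu Z_k)(\iu Z_\ell)=\iu A_{v_n}.
\]
As $v_n\to\infty$, Lemma \ref{lem:limit} shows that $A_{v_n}\to1$ strongly. Hence $\ep(w_S,w_S)=\iu$.
\end{proof}

\subsection{Computation of F and R-symbols}
Let $M$ be any unitary in $(w_S^2,\id)$. By \eqref{eq:products} we may take $\Omega(a,b)=M^{a_1b_1}$. This is symmetric in $a$ and $b$, so $R(a,b)=\ep(w_a,w_b)$, as claimed in \eqref{eq:symbols}.

Since $\ep(w_a,\id)=1$, equations \eqref{eq:natural} and \eqref{eq:braid} give
\[
\overline w_a(M)=M\,\ep(w_a,w_S^2)=M\,\ep(w_a,w_S)^2=(-1)^{a_1}M .
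\]
Thus $\overline w_a(\Omega(b,c))=(-1)^{a_1b_1c_1}\Omega(b,c)$. Both $\Omega(ab,c)\Omega(a,b)$ and $\Omega(a,bc)\Omega(b,c)$ equal $M^{\lfloor(a_1+b_1+c_1)/2\rfloor}$. Therefore $F(a,b,c)=(-1)^{a_1b_1c_1}$.

\subsection{Identification with the twisted quantum double}
Let $\phi(x,y,z)=(-1)^{xyz}$ be the non-trivial normalized $3$-cocycle on $\Z_2=\{0,1\}$. For this cocycle the definition of $\caD^\phi(\Z_2)$ \cite{DPR} reads as follows. It is the commutative algebra generated by complementary projections $P_0,P_1$ and a unitary $\gamma$ with $\gamma^2=P_0-P_1$. The coproduct is
\[
P_x\mapsto\sum_{y+z\equiv x}P_y\otimes P_z,\qquad \gamma\mapsto\sum_{y,z}(-1)^{yz}P_y\gamma\otimes P_z\gamma .
\]
The associator is $\sum\phi(x,y,z)P_x\otimes P_y\otimes P_z$ and the R-matrix is $\sum_xP_x\otimes\gamma^x$. We write $\RepD$ for its category of finite-dimensional representations.

The algebra has dimension four, and it has one character for each $a\in I$, given by $P_{a_1}\mapsto1$ and $\gamma\mapsto\iu^{a_1}(-1)^{a_2}$. Since $\iu^{a_1}\iu^{b_1}(-1)^{a_1b_1}=\iu^{(ab)_1}$, the tensor product of the characters $a$ and $b$ is the character $ab$. On $a\otimes b\otimes c$ the associator acts as $(-1)^{a_1b_1c_1}$. On $a\otimes b$ the R-matrix acts as $(\iu^{b_1}(-1)^{b_2})^{a_1}$. These are the symbols \eqref{eq:symbols}, so $\caC$ and $\RepD$ are equivalent as unitary braided fusion categories.

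%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Convergence and purity}\label{app:purity}

\begin{lemma}\label{lem:stabilized}
$A_v\Omega_n=\Omega_n$ for all $v$, and $G_p\Omega_n=\Omega_n$ for all $p\in\Pi_n$.
\end{lemma}

\begin{proof}
The first claim holds because $\partial\Pi$ has even degree at every vertex. For the second, note that the union of the closed hexagons in a finite set $\Pi$ is a planar surface with boundary, since the lattice is trivalent. A connected planar surface with $k$ boundary loops has Euler characteristic $2-k$. Hence $(-1)^{\sharp\partial\Pi}=(-1)^{\chi(\Pi)}$, where $\chi(\Pi)$ is the Euler characteristic of the union.

Let $p\notin\Pi$, and let $2m$ be the number of legs of $p$ in $\partial\Pi$. Then $p$ meets the union in $m$ disjoint arcs, or else $m=0$ and it meets the union in a circle. In both cases $\chi(\Pi\cup\{p\})=\chi(\Pi)+1-m$. On the other hand, $G_p$ exchanges $|\partial\Pi\rangle$ and $|\partial(\Pi\cup\{p\})\rangle$, each with the factor $-\iu^{2m}=(-1)^{1-m}$. So $G_p$ permutes the terms of \eqref{eq:state}.
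\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Call a state \emph{stabilized} if it takes the value $1$ on all $A_v$ and $G_p$. We show that there is at most one such state $\varphi$. Its GNS vector is fixed by these unitaries, so $\varphi(gO)=\varphi(O)=\varphi(Og)$ whenever $g$ is a product of them. In particular, $\varphi(O)=0$ if $O$ anticommutes with some $A_v$ or $G_p$.

Let $d$ be a finite set of edges. If $|d\cap\partial p|$ is odd for some $p$, then $Z(d)$ anticommutes with $G_p$ and $\varphi(Z(d))=0$. Otherwise $d$ is a finite mod $2$ cycle of the dual lattice, so it bounds a finite set of dual faces. Then $Z(d)$ is a product of $A_v$'s and $\varphi(Z(d))=1$. This determines $\varphi$ on all diagonal local operators.

The operators $O=X(c)Z(d)$ span the local algebra. If $c$ has odd degree at some $v$, then $O$ anticommutes with $A_v$ and $\varphi(O)=0$. Otherwise $c=\partial\Pi$ for a finite set $\Pi$. Let $g$ be the product of the $G_p$ with $p\in\Pi$, in any order. Then $gO$ is diagonal, so $\varphi(O)=\varphi(gO)$ is determined as well.

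By Lemma \ref{lem:stabilized}, every weak-$*$ accumulation point of the $\omega_n$ is stabilized. The state space is compact, so the $\omega_n$ converge to the unique stabilized state $\omega$. If $\omega$ is a proper convex combination of two states, then both are stabilized, because $1$ is an extreme point of the unit disk. So both equal $\omega$, and $\omega$ is pure.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the on-site strings}\label{app:strings}

At a vertex $v$ on $\partial T$, let $j$ be the incoming edge, $k$ the outgoing edge, and $\ell$ the third edge, which we call the \emph{leg}. The hexagons beyond the head of $j$ and beyond the tail of $k$ are the two sides of $\ell$. They are in $T$ exactly when the leg points to the left. Grouping the powers of $Q$ in \eqref{eq:u} by vertex therefore gives
\begin{equation}\label{eq:vertex}
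U^S_T=X(\partial T)\prod_vD_v(T),\qquad
D_v(T)=\begin{cases}
Q_\ell & \text{if the leg points right},\\
Q_\ell\,Q_j\,Q_k^{-1} & \text{if the leg points left},\\
1 & \text{if $v$ is not on $\partial T$}.
\end{cases}
\end{equation}
For infinite $T$ we read this as a formal product that implements $g^S_T$.

\subsection{Closed strings fix the state}\label{app:closed}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
We have $U^B_T=\prod_{v\in T}A_v$ and $U^{\bar S}_T=U^S_TU^B_T$, so only $a=S$ needs an argument. We use induction on the number of hexagons in $T$, starting from $U^S_T=1$ when there are none. Let $p\notin T$ be a hexagon and $T'=T\cup\{p\}$. By \eqref{eq:XQ} and \eqref{eq:vertex}, we have, up to a phase,
\[
G_pU^S_T=X(\partial T')\prod_vD_v(T)\prod_{\text{legs $z$ of $p$}}Q_z^{\pm1},
\]
with the exponent $-1$ exactly when $z\in\partial T$.

For $e\in\partial p$, let $t_e\in\{0,1\}$ indicate whether the hexagon across $e$ from $p$ is in $T$. At a vertex $v$ of $p$, let $x$, $y$, $z$ be the incoming edge, outgoing edge and leg of the counterclockwise loop $\partial p$. Then $z\in\partial T$ exactly when $t_x\neq t_y$. Each edge of $p$ is incoming once and outgoing once, so $\prod_{v\in p}Q_x^{-t_x}Q_y^{t_y}=1$. After we insert this product, the factor at $v$ becomes $E_v=D_v(T)\,Q_z^{\pm1}Q_x^{-t_x}Q_y^{t_y}$. There are four cases:
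\[
\begin{array}{cc|c|c|c}
t_x & t_y & D_v(T) & E_v & D_v(T')\\ \hline
0&0& 1 & Q_z & Q_z\\
0&1& Q_x & Q_xQ_yQ_z^{-1} & Q_yQ_xQ_z^{-1}\\
1&0& Q_y & Q_x^{-1}Q_yQ_z^{-1} & Q_xQ_zQ_y^{-1}\\
1&1& Q_zQ_yQ_x^{-1} & Z_xZ_yZ_z & 1
\end{array}
\]
In every row $E_v=D_v(T')A_v^{t_x}$. At vertices not on $p$ we have $D_v(T)=D_v(T')$. So $G_pU^S_T$ equals $U^S_{T'}$ times a phase and a product of $A_v$'s. Applying both to $\Omega$ completes the induction.
\end{proof}

\subsection{Comparison with the Levin-Wen strings}\label{app:LW}
Write $n_e=(1-Z_e)/2$. For an oriented path $P$, the string operators of \cite{LW, BKM} are
\[
W_S[P]=X(P)\prod_{v:\ \text{leg right}}Q_\ell\prod_{v:\ \text{leg left}}(-1)^{n_j(1-n_k)},\qquad
W_B[P]=\prod_{v:\ \text{leg right}}Z_\ell,
\]
together with $W_{\bar S}[P]=W_S[P]W_B[P]$ and $W_1[P]=1$. The automorphism $w'_{a,\Lambda}$ of \cite[Section 3.2.1]{BKM} is conjugation by $W_a[P]$ for a half-infinite path $P$ along the axis of $\Lambda$. Outside a bounded set, $P$ coincides as an oriented path with $\partial H_\Lambda\cap\Lambda$, and it is cut off so that $w'_{a,\Lambda}$ is supported in $\Lambda$.

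\begin{proposition}\label{prop:LW}
$w'_{a,\Lambda}\sim_\Lambda w_{a,\Lambda}$ for every $a\in I$ and every cone $\Lambda$.
\end{proposition}

\begin{proof}
At a vertex of $P$ whose leg points left, define a diagonal unitary $C_v$ by
\[
(-1)^{n_j(1-n_k)}=Q_\ell Q_jQ_k^{-1}\,C_v .
\]
On the configurations $(n_j,n_k,n_\ell)=000,\,110,\,101,\,011$, both the left side and $Q_\ell Q_jQ_k^{-1}$ take the values $1,1,-1,1$. So $C_v$ is the identity on the subspace $A_v=1$. The same is true of $C'_v=X_jX_kC_vX_jX_k$, and therefore $C_v'\Omega=\Omega$.

Let $\alpha$ be conjugation by the formal product of the commuting unitaries $C'_v$, omitting the finitely many that are not in $\caA_\Lambda$. By Lemma \ref{lem:limit}, $\alpha\sim_\Lambda\id$. In $W_S[P]$, move the $C_v$ to the left of $X(P)$, where they become $C'_v$. What remains has the form \eqref{eq:vertex}. Moreover, an edge has exactly one endpoint in $H_\Lambda$ if and only if it is a right leg of $\partial H_\Lambda$ at exactly one of its ends. So $w'_{B,\Lambda}$ and $w_{B,\Lambda}$ agree on all but finitely many edges. Altogether,
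\[
w'_{a,\Lambda}=\Ad(W)\,\alpha^{a_1}\,w_{a,\Lambda}
\]
for a local unitary $W$ that accounts for the end of the string. The other three automorphisms are supported in $\Lambda$, so $W\in\caA_\Lambda$.
\end{proof}

By Proposition \ref{prop:LW} and Lemma \ref{lem:extension}, the $w'_{a,\Lambda}$ satisfy Assumptions \ref{ass:transport}--\ref{ass:distinct} and define the same groups $\Delta_\Lambda$. Choose unitaries $Y_a\in(w_a,w'_{a,\Lambda_0})$ with $Y_1=1$. By naturality of the tensor product and the braiding, the fusion operators $Y_{ab}\,\Omega(a,b)\,(Y_a\otimes Y_b)^*$ give the symbols \eqref{eq:symbols} again. This completes the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AFH}
R.~Alicki, M.~Fannes, and M.~Horodecki.
A statistical mechanics view on Kitaev's proposal for quantum memories.
\emph{J. Phys. A}, 40:6451, 2007. arXiv:quant-ph/0702102.

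\bibitem{BK1}
A.~Bols and B.~Kj\ae r.
Sector theory of Levin-Wen models I: Classification of anyon sectors.
2025. arXiv:2511.21521.

\bibitem{BK2}
A.~Bols and B.~Kj\ae r.
Sector theory of Levin-Wen models II: Fusion and braiding.
2026. arXiv:2603.01936.

\bibitem{BKM}
A.~Bols, B.~Kj\ae r, and A.~Moon.
The double semion state in infinite volume.
\emph{Ann. Henri Poincar\'e}, 2024. doi:10.1007/s00023-024-01445-y, arXiv:2306.13762.
Section numbers refer to the arXiv text.

\bibitem{CNN}
M.~Cha, P.~Naaijkens, and B.~Nachtergaele.
On the stability of charges in infinite quantum spin systems.
\emph{Commun. Math. Phys.}, 373:219--264, 2020. arXiv:1804.03203.

\bibitem{DPR}
R.~Dijkgraaf, V.~Pasquier, and P.~Roche.
Quasi Hopf algebras, group cohomology and orbifold models.
\emph{Nucl. Phys. B Proc. Suppl.}, 18(2):60--72, 1991.

\bibitem{DHR}
S.~Doplicher, R.~Haag, and J.~E. Roberts.
Local observables and particle statistics I.
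\emph{Commun. Math. Phys.}, 23:199--230, 1971.

\bibitem{FH}
M.~H. Freedman and M.~B. Hastings.
Double semions in arbitrary dimension.
\emph{Commun. Math. Phys.}, 347:389--419, 2016. arXiv:1507.05676.

\bibitem{JNPW}
C.~Jones, P.~Naaijkens, D.~Penneys, and D.~Wallick.
Local topological order and boundary algebras.
2023. arXiv:2307.12552.

\bibitem{JS}
A.~Joyal and R.~Street.
Braided tensor categories.
\emph{Adv. Math.}, 102:20--78, 1993.

\bibitem{KL}
K.~Kawagoe and M.~Levin.
Microscopic definitions of anyon data.
\emph{Phys. Rev. B}, 101:115113, 2020. arXiv:1910.11353.

\bibitem{LW}
M.~A. Levin and X.-G. Wen.
String-net condensation: A physical mechanism for topological phases.
\emph{Phys. Rev. B}, 71:045110, 2005. arXiv:cond-mat/0404617.

\bibitem{Naaijkens}
P.~Naaijkens.
Localized endomorphisms in Kitaev's toric code on the plane.
\emph{Rev. Math. Phys.}, 23:347--373, 2011. arXiv:1012.3857.

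\bibitem{NBV}
X.~Ni, O.~Buerschaper, and M.~Van den Nest.
A non-commuting stabilizer formalism.
\emph{J. Math. Phys.}, 56:052201, 2015. arXiv:1404.5327.

\bibitem{Ogata}
Y.~Ogata.
A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality.
\emph{J. Math. Phys.}, 63:011902, 2022. arXiv:2106.15741.

\end{thebibliography}

\end{document}
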